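\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareFontEncoding{OT2}{}{}
\newcommand{\Sha}{\mbox{\fontencoding{OT2}\fontfamily{wncyr}\fontshape{n}\selectfont Sh}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\F}{{\bf F}}
\newcommand{\T}{{\bf T}}
\newcommand{\m}{\mathfrak m}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\ord}{{\rm ord}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Lie}{{\rm Lie}}
\newcommand{\RG}{{\rm R}\Gamma}
\newcommand{\Hf}{H^1_{\rm fin}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\begin{document}
\title{Exponential growth of the Shafarevich-Tate group\\ of the winding quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N$ be a prime and let $J_e$ be the winding quotient of $J_0(N)$. We prove, unconditionally, that the order of the Shafarevich-Tate group of $J_e$ grows at least exponentially with $N$. In particular, this group is trivial for only finitely many $N$. If $N\not\equiv1 \pmod 8$, we show more precisely that for every optimal quotient $A$ of analytic rank zero, the $2$-adic valuation of the order of the Shafarevich-Tate group of $A$ is at least $\dim A-O(\sqrt N\log N)$. The proof uses congruences modulo~$2$ with newforms of odd analytic rank, and an algebraic substitute for the winding element that exists even where multiplicity one fails.
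\end{abstract}

\section{Introduction}

Only finitely many cyclotomic fields have class number one~\cite{MM}. In this paper we prove the analogous statement for the Shafarevich-Tate groups of the winding quotients of modular Jacobians of prime level.

Let $N$ be a prime, let $X=X_0(N)$, and let $J=J_0(N)$. The genus of $X$ is $g=N/12+O(1)$. A quotient of $J$ is {\em optimal} if its kernel is connected. The {\em winding quotient} $J_e$ is the largest optimal quotient whose $L$-function does not vanish at $s=1$. If $A$ is any optimal quotient with $L(A,1)\ne0$, then $A(\Q)$ and $\Sha(A)$ are finite~\cite{KL}. By~\cite{IS},
\begin{equation}\label{dimJe}
\dim J_e\ \ge\ (1/4-o(1))\,g .
\end{equation}

Is $\Sha(J_e)$ non-trivial for all large $N$, and does its order tend to infinity? As far as we know, it had not been proved to be non-trivial even for infinitely many $N$. The usual constructions of large Shafarevich-Tate groups (e.g., \cite{Cas}, \cite{FS}) use many primes of bad reduction, and $J_e$ has only one. Euler systems give upper bounds. Mazur's theory of visibility~\cite{CM} does give lower bounds, and has been applied to many individual quotients in~\cite{AS}. The closest general result is due to Agashe~\cite{Ag}. Following an idea of Merel, he showed that congruences with eigenforms of positive analytic rank give a factor of the algebraic part of $L(A,1)$, and he related the odd primes in this factor to $\Sha(A)$ under suitable hypotheses. At odd primes, however, this requires forms of even analytic rank at least two, and these are not known to exist at any given large level.

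\begin{thm}\label{main}
There is a constant $\delta>0$ such that for every sufficiently large prime $N$,
$$|\Sha(J_e)[2^\infty]|\ \ge\ 2^{\delta N}.$$
If we restrict to $N\not\equiv1\pmod 8$, then any $\delta<1/48$ will do.
\end{thm}

We deduce this from a bound that holds for all quotients of analytic rank zero. Let $v$ be the valuation of $\overline\Q_2$ with $v(2)=1$.

\begin{thm}\label{general}
There is an absolute constant $C$ with the following property. Let $A$ be an optimal quotient of $J$ of dimension $d$ with $L(A,1)\ne0$. Let $a_1,\dots,a_d\in\overline\Q_2$ be the eigenvalues of the Hecke operator $T_2$ on the cusp forms belonging to $A$. \\
(i) We have
$$\ord_2|\Sha(A)|\ \ge\ d-\sum_{i=1}^d\min\{1,\,2v(a_i-1)\}-C\sqrt N\log N .$$
(ii) If $N\not\equiv1\pmod 8$, then $\ord_2|\Sha(A)|\ge d-C\sqrt N\log N$.
\end{thm}

We prove nothing about the odd part of $\Sha(J_e)$, and we do not claim that Theorem~\ref{main} gives the true order of growth of the whole group.

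We now describe the proof. Let $w$ be the Atkin-Lehner involution. The algebraic part of $L(A,1)$ is essentially the index, in the real homology of $A$, of the Hecke module generated by the winding element~\cite{AS},~\cite{Ag}. This element is negated by $w$. Since $w$ has few fixed points, the element is nearly in the image of $1-w$, which acts on $A$ as multiplication by~$2$. One therefore expects a factor close to $2^d$. (The action of $w$ modulo $2$ is used in a related way in~\cite{CE2}, to study modular degrees.) The $2$-part of the Birch and Swinnerton-Dyer formula is not available for these quotients, so we construct an algebraic element that plays the same role.

In Section~\ref{sec:lat} we collect facts about the $2$-adic Tate module. In Section~\ref{sec:formula} we construct the element by applying Cramer's rule to a Selmer complex. This device is standard for free modules (see, e.g., \cite{BKS}). Our Tate module need not be free over the Hecke algebra, and we cannot discard the maximal ideals where this happens. We therefore work on a scheme of ordinary filtrations, of the kind used in~\cite{Ki}, and use the fact that it is defined by linear equations. In Section~\ref{sec:fixed} we bound the errors caused by fixed points, and in Section~\ref{sec:extract} we prove the two theorems. We also need the Selmer groups of newforms of odd analytic rank to be infinite. We give a proof of this at the prime~$2$ in an appendix.

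Notation is kept from one section to the next. We assume that $g\ge2$. If $L_1$ and $L_2$ are $\Z_2$-lattices spanning the same vector space, then $[L_1:L_2]$ means $[L_1:L_1\cap L_2]/[L_2:L_1\cap L_2]$.

\section{Lattices over the Hecke algebra at the prime 2}\label{sec:lat}

Let $\T$ be the Hecke algebra of $J$. It is reduced and contains $w$. By the $q$-expansion principle, $\Lie(J/\Z_2)\cong\T\otimes\Z_2$ (see \cite[II.9]{Ma}). Let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside $2N\infty$. Let $G_\ell\supset I_\ell$ be the local Galois and inertia groups at $\ell$, let $c$ be complex conjugation, and let $\chi$ be the $2$-adic cyclotomic character.

There is an Eisenstein maximal ideal of $\T$ containing $2$ only if $N\equiv1\pmod 8$, and it is then unique~\cite{Ma}. By \cite[Thm.~1.1]{CE1}, the completion of $\T$ at this ideal has rank $2^{m-1}-1$, where $2^m$ is the $2$-part of the class number of $\Q(\sqrt{-N})$. This rank is $O(\sqrt N\log N)$, so we may ignore this ideal.

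Let $\m\ni2$ be any other maximal ideal. Put $R=\T_\m$ and $F=R\otimes\Q=\prod_fF_f$. Here the $F_f$ are fields, indexed by newforms up to $2$-adic conjugacy. Let $O_f$ be the ring of integers of $F_f$.

The residual representation $\bar\rho$ at $\m$ is absolutely irreducible. Indeed, a character occurring in it would have odd order and be unramified outside $2$. It would thus be trivial, and $\m$ would be Eisenstein by \cite[II.14.1]{Ma}. By Tate's theorem that no irreducible two-dimensional representation in characteristic $2$ is unramified outside $2$~\cite{Ta}, $\bar\rho$ is ramified at $N$.

Let $H_J$ be the $\m$-part of the $2$-adic Tate module of $J$. By~\cite{Car}, there is a representation of $G$ on $V=R^2$, with determinant $\chi$, such that $H_J\otimes\Q\cong V\otimes F$. The map $R[G]\to{\rm End}_R(V)$ is surjective. So every finitely generated $G$-stable $R$-submodule $H$ of $V\otimes F$ has the form $V\otimes_RM$ with $M\subset F$. We call such an $H$ a {\em lattice}; it need not span $V\otimes F$.

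Let $A$ be as in Theorem~\ref{general}, let $B=A^\vee\subset J$, and let $\epsilon\in F$ be the corresponding idempotent. The $\m$-parts of the Tate modules of $A$ and $B$ are the lattices
$$H_A=\epsilon H_J,\qquad H_B=H_J\cap\epsilon(V\otimes F).$$
Let $2d_\m$ be their rank over $\Z_2$. The involution $w$ acts on them as $-1$.

Next we define an $R$-module $W$. If $T_2\notin\m$, we call $\m$ {\em ordinary}. Let $\alpha\in R$ be the unit root of $x^2-T_2x+2$, and let $\psi$ be the unramified character of $G_2$ sending Frobenius to $\alpha$. Every lattice has a filtration
$$0\to H'\to H\to H''\to0$$
by torsion-free modules on which $G_2$ acts by $\chi\psi^{-1}$ and $\psi$ respectively. In this case put $W=V''$. If $T_2\in\m$, put $W=H^1(G_2,V)/\Hf(G_2,V)$. Here $\Hf$ denotes the Bloch-Kato subgroup, which for a lattice is the preimage of the rational one. In both cases, for $H=V\otimes M$ we set
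$$\LL(H)=\Hom_R(W,M).$$
In the ordinary case, the determinant pairing on $V$ identifies $\LL(H)$ with $H'$.

\begin{lem}\label{local}
(a) $\LL(H_J)$ is free of rank one over $R$. \\
(b) If $\bar\rho|_{G_2}$ is non-trivial (in particular, if $\m$ is not ordinary), then $W$ is free of rank one, and $\LL(H_J)\to\LL(H_A)$ is surjective. \\
(c) In all cases, the cokernel of $\LL(H_J)\to\LL(H_A)$ is killed by $2$ and by $(T_2-1)^2$.
\end{lem}

\begin{proof}
Suppose $\m$ is not ordinary. Then $R$ is Gorenstein and $H_J\cong V$, by \cite[II.14.2, II.15]{Ma}. The group scheme $J[2]_\m$ over $\Z_2$ is connected with connected dual, so it has no subgroup scheme of order $2$. Thus $H^0(G_2,\bar\rho)=0$, and by duality $H^2(G_2,\bar\rho)=0$. It follows that $H^1(G_2,V)$ is free of rank two and that its formation commutes with $\otimes_RM$.

Let $\widehat J$ be the formal group. The module $U=\Hf(G_2,V)$ is $\widehat J(2\Z_2)_\m$, and it is torsion-free. Its submodule $\widehat J(4\Z_2)_\m$ is isomorphic to $\Lie(J)_\m\cong R$, and the quotient is $R/2R$. Comparing indices, this submodule is $2U$, so $U\cong R$. Since $R$ is Gorenstein and $W$ is torsion-free, ${\rm Ext}^1_R(W,R)=0$. Hence $W$ is a direct summand of $R^2$, and all the assertions follow.

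Now suppose $\m$ is ordinary. Then $H_J'(-1)$ is the cocharacter group of a formal torus with Lie algebra $\Lie(J)_\m$. The two modules become isomorphic over the Witt vectors of $\overline\F_2$, which gives (a). If $W$ is not cyclic, then $G_2$ acts on $V/\m V$ by the scalar character $\psi$. Taking determinants gives $\psi^2\equiv1$, so $\psi\equiv1\pmod\m$. This proves (b).

For (c), lift $x\in H_A'$ to $y\in H_J$. For $\sigma\in G_2$, the element $(\sigma-\psi(\sigma))y$ lies in $H_J'$ and maps to $(\chi\psi^{-1}-\psi)(\sigma)x$. Take first $\sigma\in I_2$ with $\chi(\sigma)=-1$, and then a Frobenius element with $\chi(\sigma)=1$. We find that $2$ and $\alpha^2-1$ kill the cokernel. Finally, $\alpha^2-1\equiv(T_2-1)^2\pmod 2$.
\end{proof}

\section{A formula for the order of the Shafarevich-Tate group}\label{sec:formula}

This section is devoted to the following result. Note that $|\Sha(A)_\m|=|\Sha(B)_\m|$, by the Cassels-Tate pairing.

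\begin{thm}\label{formula}
There is an $R$-linear map $\theta:\LL(H_J)\to H_J^{c=1}$ with the following properties, in which we extend $\theta$ by $F$-linearity. \\
(i) The $f$-component of $\theta$ is zero whenever $\Hf(\Q,V\otimes F_f)\ne0$. \\
(ii) For $H=H_A$ and for $H=H_B$,
$$|\Sha(A)_\m|=[(1+c)H:\theta\LL(H)].$$
\end{thm}

We use Selmer complexes, formed with functorial complexes of continuous cochains as in~\cite{Ne1}. For lattices they are defined by passing to the limit over $H/2^kH$.

A generator of tame inertia at $N$ acts on $V$ unipotently, and non-trivially modulo $\m$. So in a suitable basis it acts as $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Hence for $Y=V\otimes_RM$, the group $H^1(I_N,Y)$ is an exact functor of $M$. Put
$$S_N(Y)=\RG(\F_N,H^1(I_N,Y))[-1],$$
$$K(Y)={\rm Cone}\big(\RG(G,Y)\to S_N(Y)\oplus\RG(\R,Y)\big)[-1].$$
At the real place we use ordinary cohomology, not Tate cohomology.

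Since $\bar\rho$ has no invariants, Poitou-Tate duality shows that $K(Y)$ has cohomology only in degrees $1$ and $2$, and that
\begin{equation}\label{surj}
H^2(K(Y))\to H^2(G_2,Y)\quad\mbox{is surjective.}
\end{equation}
Thus there is a complex $P^1\to P^2$ of finite free $R$-modules with $K(V\otimes M)\simeq P^\bullet\otimes_RM$, naturally in $M$. The global Euler characteristic formula gives ${\rm rank}\,P^1-{\rm rank}\,P^2=2$.

We now impose a condition at $2$. If $\m$ is not ordinary, put $S_2(V\otimes M)=(W\otimes M)[-1]$.

If $\m$ is ordinary, let $Y=V\otimes M$ be killed by a power of $2$. Suppose we are given an $R$-submodule $Y'$ on which $G_2$ acts by $\chi\psi^{-1}$, such that $G_2$ acts on $Y''=Y/Y'$ by $\psi$. Kummer theory and the valuation give a surjection
$${\rm val}:H^1(I_2,Y')=Y'(-1)\otimes(\Q_2^{\rm ur})^\times\to Y'(-1).$$
Let $n_Y:Y''\to Y'(-1)$ be the connecting map followed by val. We call $Y$ {\em admissible} if $n_Y=0$. For a lattice $H$, the corresponding map $H''\to H'(-1)$ commutes with Frobenius, so it is killed by $\alpha^2-1$. This is a unit of $F$ by the Weil bound. So the quotients of lattices, with the induced filtrations, are admissible.

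For admissible $Y$, let $\Sigma(Y)$ be the quotient of $H^1(I_2,Y)$ by the image of $\ker({\rm val})$. Since $I_2$ has cohomological dimension one, we have an exact sequence
\begin{equation}\label{Sigma}
0\to Y'(-1)\to\Sigma(Y)\to\Hom(I_2,Y'')\to0 .
\end{equation}
Put $S_2(Y)=\RG(\F_2,\Sigma(Y))[-1]$. It receives a natural map from $\RG(G_2,Y)$. By (\ref{Sigma}), there is an exact triangle
\begin{equation}\label{tri}
[\,Y'(-1)\xrightarrow{\alpha^{-1}-1}Y'(-1)\,]\ \to\ S_2(Y)\ \to\ D^\bullet\otimes_RY''
\end{equation}
of complexes in degrees $1$ and $2$. Here $D^1\to D^2$ is a complex of finite free $R$-modules representing the cone of $\RG(\F_2,R(\psi))\to\RG(G_2,R(\psi))$. The local Euler characteristic formula gives ${\rm rank}\,D^1-{\rm rank}\,D^2=1$. In particular, $S_2$ takes exact sequences of filtered admissible modules to exact triangles.

\begin{lem}\label{S2}
The map $H^i(G_2,Y)\to H^i(S_2(Y))$ is surjective for $i=1$ and bijective for $i=2$. For a lattice $H$, its kernel for $i=1$ is $\Hf(G_2,H)$.
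\end{lem}

\begin{proof}
We may assume that $\m$ is ordinary. Filtering the units of $\Q_2^{\rm ur}$ gives a finite filtration of $\ker({\rm val})$ whose graded pieces are quotients of $Y'(-1)\otimes\overline\F_2$. By the additive form of Hilbert's Theorem~90, and the right exactness of $H^1(\F_2,-)$ on torsion modules, this functor vanishes on every quotient of $\ker({\rm val})$. The first assertion now follows from the Hochschild-Serre spectral sequence.

The group $H^1(S_2(H))$ is torsion-free, because $H^0(S_2(H/2H))=0$. So it suffices to identify the kernel after inverting $2$. By (\ref{tri}), it then becomes the kernel of $H^1(G_2,H\otimes\Q)\to H^1(G_2,H''\otimes\Q)$, which is $\Hf$ in the case of good ordinary reduction.
\end{proof}

Define
$$E(Y)={\rm Cone}\big(K(Y)\to S_2(Y)\big)[-1].$$
By (\ref{surj}) and Lemma~\ref{S2}, it has cohomology only in degrees $1$ and $2$. For a lattice $H=V\otimes M$ we have inclusions
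\begin{equation}\label{incl}
H^{c=1}\subset H^1(E(H))\subset H^1(K(H))\subset P^1\otimes M .
\end{equation}
The quotient $H^1(K(H))/H^{c=1}$ embeds in the torsion-free group $H^1(G,H)$. So $H^{c=1}$ is saturated in $P^1\otimes M$.

\begin{lem}\label{order}
(a) If $\Hf(\Q,V\otimes F_f)\neq0$, then $H^2(E(V\otimes O_f))$ is infinite. Otherwise it is finite, and $H^1(E(V\otimes O_f))=(V\otimes O_f)^{c=1}$. \\
(b) For $H=H_A$ or $H_B$, we have $H^1(E(H))=H^{c=1}$ and
$$|H^2(E(H))|=|\Sha(A)_\m|\cdot[H^{c=1}:(1+c)H].$$
\end{lem}

\begin{proof}
For any lattice $H$ we have $H^1(S_N(H))=0$, since Frobenius acts on the torsion-free group $H^1(I_N,H)$ with eigenvalues $\pm N^{-1}$. Let $\Delta$ be the kernel of the localization map on $H^2(G,H)$ at $2$, $N$ and $\infty$. By Lemma~\ref{S2} we have an exact sequence
\begin{multline*}
0\to H^{c=1}\to H^1(E(H))\to H^1(G,H)\\
\to H^1(S_2(H))\oplus H^1(\R,H)\to H^2(E(H))\to\Delta\to0 .
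\end{multline*}
So $H^1(E(H))/H^{c=1}$ has the same rank as the Selmer group $\Hf(\Q,H\otimes\Q)$. The complex $E(V\otimes O_f)$ has Euler characteristic $-1$, and (a) follows.

In case (b), the map $H^1(G,H)\to H^1(S_2(H))$ is injective. By the Poitou-Tate sequence for Selmer groups, the order of its cokernel times $|\Delta|$ is the order of the $\m$-part of the Selmer group of the dual abelian variety. This is $|\Sha(A)_\m|$. Hence $|H^2(E(H))|=|\Sha(A)_\m|\cdot|H^1(\R,H)|$. The two eigenspaces of $c$ have the same rank, so $|H^1(\R,H)|=[H^{c=1}:(1+c)H]$.
\end{proof}

We recall Cramer's rule. Let $\partial:E^1\to E^2$ be a map of vector bundles of ranks $s+1$ and $s$. Its maximal minors form a section
$$z\ \mbox{ of }\ \ker(\partial)\otimes\det E,\qquad \det E=\det E^2\otimes(\det E^1)^{-1},$$
which is compatible with base change. Over a local ring, up to a unit, $z$ depends only on the quasi-isomorphism class of the complex. Over $O_f$, the Smith normal form shows that $z=0$ if $H^2(E)$ is infinite, and that $[H^1(E):O_fz]=|H^2(E)|$ otherwise.

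Let $z_f\in P^1\otimes O_f$ be the element so obtained from $E(V\otimes O_f)$ and (\ref{incl}). Let $W_f$ be the $O_f$-span of $W$ in $W\otimes F_f$, and fix an identification $W_f\cong O_f$.

\begin{prop}\label{glue}
There is an element $z\in P^1\otimes_RW$ whose image in $P^1\otimes W_f$ is a unit multiple of $z_f$ for every $f$.
\end{prop}

\begin{proof}
If $\m$ is not ordinary, apply Cramer's rule to $E(V)=[P^1\to P^2\oplus W]$. So assume that $\m$ is ordinary.

Let $Z_k\subset{\bf P}(V/2^kV)\cong{\bf P}^1_{R/2^k}$ be the scheme of invertible quotients of $V$ on which $G_2$ acts by $\psi$. Its ideal sheaf $\mathcal I$ is generated by the linear forms $(\sigma-\psi(\sigma))x$, for $\sigma\in G_2$ and $x\in V$. Thus $\mathcal I$ is a quotient of a sum of copies of $\OO(-1)$. Since $H^1$ is right exact on ${\bf P}^1$, we get $H^1(\mathcal I)=H^1(\mathcal I(1))=0$. Therefore
\begin{equation}\label{lift}
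R\to H^0(Z_k,\OO)\quad\mbox{and}\quad V\to H^0(Z_k,\OO(1))\quad\mbox{are surjective.}
\end{equation}
The quotient $W_f$ defines a point $x_f\in Z_k(O_f/2^k)$.

Consider $Y=V\otimes\OO_{Z_k}$, with its quotient $Y''=\OO(1)$. On each affine open set this is a filtered module of the kind considered above. We claim that it is admissible. After a choice of generator of $\Z_2(1)$, we may regard $n_Y$ as an endomorphism $Y\to Y''\to Y'\to Y$. By (\ref{lift}) it lifts to ${\rm End}_R(V)$. These endomorphisms are compatible as $k$ varies, so by compactness a single $n\in{\rm End}_R(V)$ lifts all of them. Pulling back by $x_f$, and using that $V\otimes O_f/2^k$ is admissible, we see that $n$ vanishes over $O_f/2^k$ for all $f$ and $k$. Since $R$ is reduced, $n=0$. This proves the claim.

Our constructions are functorial and commute with localization. They therefore give a complex $E(Y)$ on $Z_k$, with a map to $P^\bullet\otimes\OO$. By (\ref{tri}), this complex is perfect of tor-amplitude in $[1,3]$, and its derived pullback by $x_f$ is $E(V\otimes O_f/2^k)$. Its third cohomology sheaf vanishes. As $Z_k$ is projective over $R/2^k$, we can represent $E(Y)$ by two vector bundles in degrees $1$ and $2$. Their ranks are $s+1$ and $s$ for some $s$.

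The complex $P^\bullet\otimes\OO$ and the first term of (\ref{tri}) have trivial determinant. Hence
$$\det E(Y)\cong\det(D^1\otimes\OO(1))\otimes\det(D^2\otimes\OO(1))^{-1}\cong\OO(1).$$
Cramer's rule now gives an element of $P^1\otimes H^0(Z_k,\OO(1))$. By (\ref{lift}), it lifts to some $z^{(k)}\in P^1\otimes V$. For each $f$, the image of $z^{(k)}$ in $P^1\otimes W_f$ is congruent modulo $2^k$ to a unit multiple of $z_f$. We take for $z$ the image in $P^1\otimes W$ of a limit point of the $z^{(k)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{formula}]
For a lattice $H=V\otimes M$ and $\phi\in\LL(H)=\Hom_R(W,M)$, put $\theta(\phi)=(1\otimes\phi)(z)\in P^1\otimes M$. By Lemma~\ref{order}(a), each $z_f$ is zero or lies in $(V\otimes O_f)^{c=1}$, and (i) holds. Thus $\theta(\phi)\in H^{c=1}\otimes\Q$. Since $H^{c=1}$ is saturated in $P^1\otimes M$, we have $\theta(\phi)\in H^{c=1}$.

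For lattices $H$ that span $\epsilon(V\otimes F)$, consider
$$q(H)=\frac{|H^2(E(H))|}{[H^1(E(H)):\theta\LL(H)]}.$$
By Cramer's rule, $q(H)=1$ if $H$ is a direct sum of lattices $V\otimes O_f$.

Let $H_1\subset H_2$ be two lattices spanning $\epsilon(V\otimes F)$, and let $Y=H_2/H_1$. The ratio $|H^1|/|H^2|$ equals $|Y|$ for the complex $K(Y)$. For $S_2(Y)$ it equals $|Y''|$ in the ordinary case, by (\ref{tri}), and $|Y|^{1/2}$ otherwise. So for $E(Y)$ it equals $[\LL(H_2):\LL(H_1)]$ in both cases. The long exact sequence of cohomology then gives $q(H_1)=q(H_2)$. Hence $q=1$ always, and (ii) follows from Lemma~\ref{order}(b).
\end{proof}

\section{Bounding the effect of fixed points}\label{sec:fixed}

Let $\Lambda=H_1(X(\C),\Z)$, so that $H_J=\Lambda\otimes_\T R$. Let $X^+=X/w$, and let $g^+$ be its genus. The number $\nu$ of fixed points of $w$ is $h(-4N)$, plus $h(-N)$ if $N\equiv3\pmod4$. So $0<\nu\ll\sqrt N\log N$, and $g-2g^+=\nu/2-1$.

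We use the following fact from~\cite{GH}. If a real curve has real points, then taking degrees modulo $2$ on its real circles identifies the component group of the real points of its Jacobian with the group of vectors of even weight. The group $J(\R)$ is connected~\cite[Prop.~5]{Me}, so $X(\R)$ is a single circle.

A non-cuspidal fixed point of $cw$ is represented by a point $\tau$ of the upper half plane with $\gamma\bar\tau=\tau$. Here $\gamma$ is an integer matrix with
\begin{equation}\label{refl}
{\rm tr}\,\gamma=0,\qquad\det\gamma=-N,\qquad\gamma\equiv\left(\begin{smallmatrix}0&*\\0&0\end{smallmatrix}\right)\pmod N .
\end{equation}

\begin{lem}\label{klein}
The group $\mathcal T=\Lambda^{c=1,\,w=-1}/(1+c)(1-w)\Lambda$ satisfies $\log|\mathcal T|\ll\sqrt N\log N$.
\end{lem}

\begin{proof}
The kernel modulo $N$ of a matrix (\ref{refl}) is the line stabilized by $\Gamma_0(N)$. So two such matrices that are conjugate under ${\rm SL}_2(\Z)$ are conjugate under $\Gamma_0(N)$. The number of classes is thus at most the number of classes of binary quadratic forms of discriminant $4N$. Each class contributes a connected set of fixed points, so $cw$ has $O(\sqrt N\log N)$ fixed circles.

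The group $\Gamma=\langle c,w\rangle$ acts freely on $X(\C)$ outside the union $\Omega$ of these circles, the circle $X(\R)$, and the fixed points of $w$. The circles meet only at fixed points of $w$. Hence the Betti numbers of $\Omega$ are $O(\sqrt N\log N)$.

Let $\eta$ be the character of $\Gamma$ with $\eta(c)=1$ and $\eta(w)=-1$. Then $\mathcal T=\widehat H^0(\Gamma,\Lambda\otimes\eta)$. For an equivariant triangulation, the chain complex of $(X(\C),\Omega)$ is free over $\Z[\Gamma]$. So the chain complexes of $X(\C)$ and $\Omega$, twisted by $\eta$, have the same Tate hypercohomology. In a fixed degree, the Tate cohomology of $\Gamma$ acting on a free abelian group of rank $b$ has order $2^{O(b)}$. Since $H_0(X(\C))$ and $H_2(X(\C))$ have rank one, the lemma follows from the two hypercohomology spectral sequences.
\end{proof}

The next two lemmas are needed only for part (ii) of Theorem~\ref{general}.

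\begin{lem}\label{lie}
The group $\T^{w=-1}/(1-w)\T$ has order $2^{\nu/2-1}$.
\end{lem}

\begin{proof}
The group is killed by $2$, and $\T^{w=-1}$ is saturated of rank $g-g^+$. So it suffices to show that $1-w$ has rank $g^+$ on $\T/2\T\cong H^1(X_{\F_2},\OO)$.

The quotient of the smooth model of $X$ over $\Z_2$ by $w$ is smooth \cite[Notes on Chapters 8 and 10]{KM}, and the quotient map $\pi$ is finite and flat of degree two. On the special fiber we have an exact sequence
$$0\to\OO_{X^+}\to\pi_*\OO_X\to\mathcal M\to0,$$
where $\mathcal M$ is a line bundle of degree $-\nu/2<0$. The map $1-w$ is the trace, so it factors through a map $\mathcal M\to\OO_{X^+}$. This map is non-zero, because automorphisms of a curve of genus at least two specialize injectively. In the composite
$$H^1(\OO_X)\to H^1(\mathcal M)\to H^1(\OO_{X^+})\to H^1(\OO_X),$$
the first two maps are therefore surjective, and the last is injective.
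\end{proof}

\begin{lem}\label{real}
Suppose the field cut out by $\bar\rho$ does not contain $\sqrt N$. Then $H_J^{c=1,\,w=-1}=(1+c)H_J^{w=-1}$.
\end{lem}

\begin{proof}
Since $X\to X^+$ is ramified, we have an exact sequence
$$0\to\Lambda^{w=-1}\to\Lambda\to H_1(X^+(\C),\Z)\to0.$$
As $J(\R)$ is connected, $\Lambda$ has trivial Tate cohomology for $\langle c\rangle$. So $\widehat H^0(\langle c\rangle,\Lambda^{w=-1})$ is the component group $\Phi$ of ${\rm Jac}(X^+)(\R)$. We must show that $\Phi_\m=0$.

Let $\ell$ be an odd prime that is inert in $\Q(\sqrt N)$. A real point of $X^+$ is the image of a point $x$ fixed by $c$ or by $cw$. If $cx=x$, then $T_\ell x$ is a sum of pairs $y+cy$ and of an even number of points of the circle $X(\R)$. Otherwise $x$ is not a cusp, and we take $\gamma$ as in (\ref{refl}). Since $\gamma^2=N$ is not a square modulo $\ell$, the matrix $\gamma$ acts on ${\bf P}^1(\F_\ell)$ as an involution without fixed points. So $T_\ell x$ is a sum of pairs $y+cwy$.

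In both cases, the image of $T_\ell x$ has even degree on every real circle of $X^+$. Thus $T_\ell$ kills $\Phi$. If $\Phi_\m\ne0$, then $\bar\rho({\rm Frob}_\ell)$ has trace zero for all these $\ell$. By our hypothesis and the Chebotarev density theorem, the trace of $\bar\rho$ is then identically zero. This contradicts absolute irreducibility.
\end{proof}

\section{Extracting the power of 2}\label{sec:extract}

Using Lemma~\ref{local}(a), identify $\LL(H_J)$ with $R$, and put $e=\theta(1)$. By Theorem~\ref{formula}(i) and Proposition~\ref{odd} of the Appendix, the $f$-component of $e$ vanishes whenever $wf=f$. Hence
\begin{equation}\label{sign}
e\in H_J^{c=1,\,w=-1}.
\end{equation}
Let $2^{\lambda_\m}$ be the order of the cokernel of $\LL(H_J)\to\LL(H_A)$.

\begin{prop}\label{bounds}
(a) $\ord_2|\Sha(A)_\m|\ge d_\m-\lambda_\m-\ord_2|\mathcal T_\m|$. \\
(b) If the field cut out by $\bar\rho$ does not contain $\sqrt N$, then
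$$\ord_2|\Sha(A)_\m|\ge d_\m-\ord_2[R^{w=-1}:(1-w)R].$$
\end{prop}

\begin{proof}
(a) By (\ref{sign}), the elements $x\in R$ with $xe\in(1+c)(1-w)H_J$ form an ideal of index at most $|\mathcal T_\m|$. For these $x$ we have $\epsilon xe\in2(1+c)H_A$. Since $(1+c)H_A$ has rank $d_\m$, we get
$$[(1+c)H_A:R\epsilon e]\ge2^{d_\m}/|\mathcal T_\m|.$$
The module $R\epsilon e$ has index $2^{\lambda_\m}$ in $\theta\LL(H_A)$. Now apply Theorem~\ref{formula}(ii) to $H_A$.

(b) By Lemma~\ref{real}, $e=(1+c)u$ for some $u\in H_J^{w=-1}$. We have $\LL(H_B)=R\cap\epsilon F\subset R^{w=-1}$. Let $x\in\LL(H_B)$ be of the form $(1-w)y$ with $y\in R$. Then $2yu=xu\in H_B$. As $H_B$ is saturated in $H_J$, we get $yu\in H_B$, and so
$$\theta(x)=xe=2(1+c)yu\in2(1+c)H_B .$$
These $x$ form a subgroup of $\LL(H_B)$ of index at most $[R^{w=-1}:(1-w)R]$. Now apply Theorem~\ref{formula}(ii) to $H_B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
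We sum over the non-Eisenstein maximal ideals $\m$ containing $2$. By Section~\ref{sec:lat}, $\sum d_\m=d-O(\sqrt N\log N)$.

(i) By Lemma~\ref{local}(c), the operator $t=(T_2-1)^2$ has corank at least $\lambda_\m$ on $\LL(H_A)/2$. So $\det(t+2b\mid\LL(H_A))$ is divisible by $2^{\lambda_\m}$ for every integer $b$ of $\Q_2^{\rm ur}$. If $b$ avoids finitely many residue classes, then
$$v\big((a_i-1)^2+2b\big)=\min\{1,2v(a_i-1)\}\quad\mbox{for all }i.$$
Hence $\sum\lambda_\m\le\sum_i\min\{1,2v(a_i-1)\}$. The result follows from Proposition~\ref{bounds}(a) and Lemma~\ref{klein}.

(ii) Here $2$ does not split in $\Q(\sqrt N)$. So if the field cut out by $\bar\rho$ contains $\sqrt N$, then $\bar\rho|_{G_2}$ is non-trivial, and $\lambda_\m=0$ by Lemma~\ref{local}(b). For such $\m$ we use Proposition~\ref{bounds}(a), and for all other $\m$ we use Proposition~\ref{bounds}(b). Lemmas~\ref{klein} and~\ref{lie} bound the total error.
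\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $A=J_e$. The assertion for $N\not\equiv1\pmod8$ follows from Theorem~\ref{general}(ii) and (\ref{dimJe}).

For the general assertion, put $u_i=\min\{1/2,v(a_i-1)\}$. By Theorem~\ref{general}(i) and (\ref{dimJe}), it suffices to show that the average of the $u_i$ stays bounded away from $1/2$ as $N\to\infty$. Suppose instead that it tends to $1/2$ along a sequence of primes.

The $a_i$ are the roots of a monic integer polynomial, and we may also view them as points of $[-2\sqrt2,2\sqrt2]$. Passing to a subsequence, we may assume that they become equidistributed for a probability measure $\mu$. By \cite[Thm.~1]{Se}, the $g$ eigenvalues of $T_2$ on all cusp forms become equidistributed for a measure with bounded density. By (\ref{dimJe}), $\mu$ also has bounded density. In particular, only $o(d^2)$ pairs $(i,j)$ have $a_i=a_j$.

Consider the non-zero integer $\Pi=\prod_{a_i\ne a_j}(a_i-a_j)$, where the product is over ordered pairs. We have $v(a_i-a_j)\ge\min\{u_i,u_j\}\ge u_i+u_j-1/2$. Hence
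$$\log|\Pi|\ \ge\ v(\Pi)\log2\ \ge\ (\log\sqrt2-o(1))\,d^2 .$$
On the other hand, for fixed $L>0$,
$$\log|\Pi|\le\sum_{i,j}\max\{\log|a_i-a_j|,-L\}+o(d^2).$$
Letting $N$ and then $L$ tend to infinity, we obtain
$$\iint\log|x-y|\,d\mu(x)\,d\mu(y)\ \ge\ \log\sqrt2 .$$
The interval $[-2\sqrt2,2\sqrt2]$ has logarithmic capacity $\sqrt2$. So $\mu$ must be its equilibrium measure $dx/(\pi\sqrt{8-x^2})$. This has unbounded density, which is a contradiction.
\end{proof}

\section{Appendix: newforms of odd analytic rank}

The following is a weak form of the parity conjecture. The strategy of proof, a comparison with anticyclotomic twists, is that of Nekov\'a\v r (see~\cite{Ne3} for elliptic curves and odd primes). We give a version that takes place in characteristic zero, so that the prime $2$ causes no difficulty.

\begin{prop}\label{odd}
Let $f$ be a newform of weight two on $\Gamma_0(N)$ with $wf=f$, and let $V_f$ be one of its $2$-adic representations. Then $\Hf(\Q,V_f)\ne0$.
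\end{prop}

\begin{proof}
The sign of the functional equation of $f$ is $-1$. By~\cite{BFH}, there is an imaginary quadratic field $k$ in which $2$ and $N$ split, such that the twist of $f$ by $k$ has non-zero central value. By~\cite{KL}, the Selmer group of the twist of $V_f$ is zero.

Let $\Gamma$ now denote the Galois group of the anticyclotomic $\Z_2$-extension of $k$. For a character $\xi$ of $\Gamma$, put $V_\xi=V_f\otimes{\rm Ind}_k^\Q\,\xi$, enlarging the coefficients as necessary. By \cite[Thms.~1.5, 4.1]{CV}, there are infinitely many $\xi$ of finite order for which the $(f,\xi)$-component of a Heegner point is non-zero. For these, $\dim\Hf(\Q,V_\xi)=1$ by \cite[Thm.~3.2]{Ne2}.

Suppose $\Hf(\Q,V_f)=0$, so that $\Hf(\Q,V_1)=0$. Each $V_\xi$ has an invariant alternating pairing with values in the cyclotomic character. Its restriction to $G_2$ is the sum of the isotropic subspaces $V_f\otimes\xi$ and $V_f\otimes\xi^{-1}$.

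Let $S$ consist of $2$, $N$, $\infty$ and the primes ramified in $k$. For $\xi$ of finite order, the local cohomology of $V_\xi$ vanishes at the odd primes of $S$, and in degrees $0$ and $2$ at the prime $2$. So $H^1(G_2,V_\xi)$ has dimension four, and local duality gives it a non-degenerate symmetric form. By Poitou-Tate duality, $H^2(G_S,V_1)=0$, and $H^1(G_S,V_1)$ embeds in $H^1(G_2,V_1)$ as an isotropic plane.

By base change, these properties persist over a Zariski open neighborhood $\mathcal U$ of the trivial character in ${\rm Spec}\,O_f[[\Gamma]][1/2]$. The set $\mathcal U$ is connected and omits only finitely many characters. Over it,
$$\mathcal A_\xi=H^1(G_S,V_\xi)\qquad\mbox{and}\qquad\mathcal B_\xi=H^1(G_2,V_f\otimes\xi)$$
form isotropic subbundles of rank two in a quadratic bundle of rank four.

The isotropic planes in a four-dimensional quadratic space fall into two connected families. Two planes lie in the same family exactly when their intersection has even dimension. For $\xi$ of finite order, the isotropic plane $\mathcal C_\xi=\Hf(G_2,V_\xi)$ meets $\mathcal B_\xi$ in a line, so these two lie in opposite families. Since $\mathcal A_1\cap\mathcal C_1=0$, the planes $\mathcal A_1$ and $\mathcal B_1$ lie in opposite families. By connectedness, so do $\mathcal A_\xi$ and $\mathcal B_\xi$ for all $\xi\in\mathcal U$.

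Hence $\Hf(\Q,V_\xi)=\mathcal A_\xi\cap\mathcal C_\xi$ has even dimension for all but finitely many $\xi$ of finite order. This is a contradiction.
\end{proof}

\begin{thebibliography}{BKS16}

\bibitem[Aga10]{Ag} A.~Agashe, \emph{A visible factor of the special $L$-value}, J. Reine Angew. Math. \textbf{644} (2010), 159--187.

\bibitem[AS05]{AS} A.~Agashe and W.~Stein, \emph{Visible evidence for the Birch and Swinnerton-Dyer conjecture for modular abelian varieties of analytic rank zero}, Math. Comp. \textbf{74} (2005), 455--484.

\bibitem[BFH90]{BFH} D.~Bump, S.~Friedberg, and J.~Hoffstein, \emph{Nonvanishing theorems for $L$-functions of modular forms and their derivatives}, Invent. Math. \textbf{102} (1990), 543--618.

\bibitem[BKS16]{BKS} D.~Burns, M.~Kurihara, and T.~Sano, \emph{On zeta elements for ${\bf G}_m$}, Doc. Math. \textbf{21} (2016), 555--626.

\bibitem[Car94]{Car} H.~Carayol, \emph{Formes modulaires et repr\'esentations galoisiennes \`a valeurs dans un anneau local complet}, Contemp. Math. \textbf{165} (1994), 213--237.

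\bibitem[Cas64]{Cas} J.\,W.\,S. Cassels, \emph{Arithmetic on curves of genus 1. VI}, J. Reine Angew. Math. \textbf{214/215} (1964), 65--70.

\bibitem[CE05]{CE1} F.~Calegari and M.~Emerton, \emph{On the ramification of Hecke algebras at Eisenstein primes}, Invent. Math. \textbf{160} (2005), 97--144.

\bibitem[CE09]{CE2} F.~Calegari and M.~Emerton, \emph{Elliptic curves of odd modular degree}, Israel J. Math. \textbf{169} (2009), 417--444.

\bibitem[CM00]{CM} J.\,E. Cremona and B.~Mazur, \emph{Visualizing elements in the Shafarevich-Tate group}, Experiment. Math. \textbf{9} (2000), 13--28.

\bibitem[CV07]{CV} C.~Cornut and V.~Vatsal, \emph{Nontriviality of Rankin-Selberg $L$-functions and CM points}, $L$-functions and Galois representations, London Math. Soc. Lecture Note Ser. 320 (2007), 121--186.

\bibitem[FS22]{FS} E.\,V. Flynn and A.~Shnidman, \emph{Arbitrarily large $p$-torsion in Tate-Shafarevich groups}, arXiv:2209.08088.

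\bibitem[GH81]{GH} B.~Gross and J.~Harris, \emph{Real algebraic curves}, Ann. Sci. \'Ecole Norm. Sup. \textbf{14} (1981), 157--182.

\bibitem[IS00]{IS} H.~Iwaniec and P.~Sarnak, \emph{The non-vanishing of central values of automorphic $L$-functions and Landau-Siegel zeros}, Israel J. Math. \textbf{120} (2000), 155--177.

\bibitem[Kis09]{Ki} M.~Kisin, \emph{Modularity of 2-adic Barsotti-Tate representations}, Invent. Math. \textbf{178} (2009), 587--634.

\bibitem[KL89]{KL} V.\,A. Kolyvagin and D.\,Yu. Logachev, \emph{Finiteness of the Shafarevich-Tate group and the group of rational points for some modular abelian varieties}, Algebra i Analiz \textbf{1} (1989), 171--196.

\bibitem[KM85]{KM} N.~Katz and B.~Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Studies 108, Princeton, 1985.

\bibitem[Maz77]{Ma} B.~Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES \textbf{47} (1977), 33--186.

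\bibitem[Mer96]{Me} L.~Merel, \emph{L'accouplement de Weil entre le sous-groupe de Shimura et le sous-groupe cuspidal de $J_0(p)$}, J. Reine Angew. Math. \textbf{477} (1996), 71--115.

\bibitem[MM76]{MM} J.\,M. Masley and H.\,L. Montgomery, \emph{Cyclotomic fields with unique factorization}, J. Reine Angew. Math. \textbf{286/287} (1976), 248--256.

\bibitem[Nek06]{Ne1} J.~Nekov\'a\v r, \emph{Selmer complexes}, Ast\'erisque \textbf{310} (2006).

\bibitem[Nek07]{Ne2} J.~Nekov\'a\v r, \emph{The Euler system method for CM points on Shimura curves}, $L$-functions and Galois representations, London Math. Soc. Lecture Note Ser. 320 (2007), 471--547.

\bibitem[Nek09]{Ne3} J.~Nekov\'a\v r, \emph{On the parity of ranks of Selmer groups IV}, Compos. Math. \textbf{145} (2009), 1351--1359.

\bibitem[Ser97]{Se} J.-P. Serre, \emph{R\'epartition asymptotique des valeurs propres de l'op\'erateur de Hecke $T_p$}, J. Amer. Math. Soc. \textbf{10} (1997), 75--102.

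\bibitem[Tat94]{Ta} J.~Tate, \emph{The non-existence of certain Galois extensions of $\Q$ unramified outside $2$}, Contemp. Math. \textbf{174} (1994), 153--156.

\end{thebibliography}
\end{document}
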